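\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\tL{\widetilde{\mathcal L}}
\newcommand\LN{{\mathbf L}_N}
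\newcommand\sC{{\mathsf C}}
\newcommand\sE{{\mathsf E}}
\newcommand\sS{{\mathsf S}}
\newcommand\bm{{\mathbf m}}
\newcommand\bs{{\mathbf s}}
\newcommand\by{{\mathbf y}}
\newcommand\bz{{\boldsymbol\zeta}}
\newcommand\bx{{\boldsymbol\xi}}
\newcommand\dR{{\mathrm d}_{\mathcal R}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Resonances of mean field coupled maps]{Ruelle resonances of mean field coupled maps: Thermodynamic limit and phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit, as $N\to\infty$, of all the Ruelle--Pollicott resonances of $N$ mean field coupled analytic expanding or Anosov maps. The coupling need not be weak and the infinite system may have many phases; we ask that its recurrent states be finitely many and hyperbolic. Each such state, physical or not, contributes an explicit family of resonances, built from the eigenvalues of the linearized self-consistent transfer operator, and nothing else survives in the limit. It follows that the spectral gap of the finite systems stays open if and only if the infinite system has a single stable state, and that the number of resonances converging to $1$ is the number of stable phases. We also prove a trace formula linking the finite systems to the periodic states of the infinite one. For an explicit family of coupled Anosov diffeomorphisms we follow the resonances across a phase transition.
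\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A large system of interacting chaotic units can be approached from two sides. As long as the number $N$ of units is finite, it is a smooth map $F_N$ of a manifold of high dimension, to which hyperbolic theory applies. If the units interact through a \emph{mean field}, one can instead let $N\to\infty$ first. The state is then a probability measure on the phase space of one unit, and it evolves under a nonlinear map $\tL$, the \emph{self-consistent transfer operator}; see \cite{K00} and the review \cite{T23}.

For weak coupling, $\tL$ has a unique regular fixed point, which is attracting \cite{K00,G22,BLS23}. For stronger coupling uniqueness may fail. Bardet, Keller and Zweim\"uller \cite{BKZ} constructed a bistable example. Bahsoun and Liverani \cite{BL} developed a bifurcation theory for the fixed points of $\tL$ that covers expanding and Anosov units, and showed that the spectrum of the differential $\cD_h$ of $\tL$ decides whether a fixed point $h$ is physical; see also \cite{CGT}. In the examples of \cite{BKZ,BL} the map $F_N$ has a single physical measure for every $N$. The coexistence of states is therefore a phase transition.

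Less is known about $F_N$ itself when $N$ is large. For weak coupling, the limit of its invariant measure was studied in \cite{J97}, and uniform in time propagation of chaos was proved for expanding maps in \cite{ETT} and for noisy maps in \cite{TT}. In \cite{AT} the operator $\cD_h$ is shown to govern the growth of macroscopic perturbations, provided the limit $N\to\infty$ is taken before the limit of long times. The opposite order of limits is encoded in the \emph{Ruelle--Pollicott resonances} of $F_N$, the complex rates that describe the decay of its correlations \cite{R76,Ru92,FR}. Spectra of large systems have been analyzed for weakly coupled lattices \cite{BR}, but we know of no result that locates the resonances of $F_N$ for large $N$, even for weak coupling.

This is the problem we solve. It is the natural way to ask how a finite system, which has only one phase, can know about the many phases of its limit. In equilibrium statistical mechanics the answer, stressed by Kac \cite{Kac}, is that a phase transition is an asymptotic degeneracy of the top eigenvalue of a transfer operator. We prove that the same holds for deterministic mean field systems, and we find the rest of the spectrum as well. Let $h$ be a hyperbolic fixed point of $\tL$ and let $z_1,z_2,\dots$ be the eigenvalues of $\cD_h$. Then $h$ produces the limiting resonances
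\begin{equation}\label{eq:intro}
\prod_{|z_j|>1}|z_j|^{-1}z_j^{-n_j}\prod_{|z_j|<1}z_j^{n_j},\qquad n_j\geq 0,\quad \textstyle\sum_j n_j<\infty .
\end{equation}
If $\tL$ has no recurrent points other than finitely many hyperbolic fixed points, these numbers account for all the resonances seen by symmetric observables, with the right multiplicities. The remaining resonances are obtained by multiplying them by resonances of a single unit. Periodic states are allowed too. Thus the whole bifurcation diagram, including the branches that are not physical, is written in the spectrum of the finite systems.

Formula \eqref{eq:intro} has two well known relatives. Its product structure is that of the Bogoliubov spectrum of a mean field Bose gas \cite{Se11}. The contribution of the unstable states is the one found for Morse--Smale flows and their small random perturbations in finite dimension \cite{Ki80,Ga02,DR}. Here there is no noise and no self-adjointness, and the dimension grows with $N$. The main difficulty is to bound the number of resonances uniformly in $N$.

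To do so we write the transfer operator of $F_N$, exactly, as a contour integral of $N$-th tensor powers of operators acting on one unit. A variable conjugate to the mean field is a standard device in physics \cite{MSR}, and our contours are inspired by the good contours of analytic microlocal analysis \cite{Sj}. For one unit we use the Hilbert spaces of Faure and Roy \cite{FR} and the pinning coordinates of Rugh \cite{Ru92}. The new ingredients are a Gaussian bound for products of these operators along the contours, and a norm, built from this bound and from a Lyapunov function of $\tL$, in which the transfer operators are compact uniformly in $N$.

The plan is the following. Section \ref{sec:model} describes the model and states the results (Theorems \ref{thm:trace}, \ref{thm:res} and \ref{thm:phase}). Section \ref{sec:reg} sets up the operators and the integral representation, and Section \ref{sec:gauss} proves the Gaussian bound. The trace formula is proved in Section \ref{sec:trace} and the other two theorems in Section \ref{sec:count}. Section \ref{sec:example} is devoted to an example with a phase transition. Appendix \ref{app} contains two elementary facts on compact operators.

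\section{The model and the main results}\label{sec:model}
Let $\alpha:\bT^d\to\bR$ be real analytic, let $I=\alpha(\bT^d)$, and let $J$ be a compact interval containing $I$ in its interior. Let $T_m:\bT^d\to\bT^d$ be a family of maps, real analytic in $(x,m)$ on a neighborhood of $\bT^d\times J$. The finite system is
\begin{equation}\label{eq:FN}
F_N:\bT^{dN}\to\bT^{dN},\qquad (F_Nx)_j=T_{M(x)}(x_j),\qquad M(x)=\frac1N\sum_{i=1}^N\alpha(x_i).
\end{equation}
Writing $\cL_m$ for the push forward by $T_m$, the infinite system is
\[
\tL(h)=\cL_{h(\alpha)}h .
\]
The model of \cite{BL} corresponds to $T_m$ affine in $m$, with the coupling strength included in $\alpha$. We set $e_l(x)=e^{2\pi i\,l\cdot x}$, $l\in\bZ^d$, and we make two standing assumptions.

\begin{enumerate}[({A}1)]
\item There is a splitting $\bR^d=E^u\oplus E^s$ into Euclidean spaces ($E^s=\{0\}$ is allowed) with the following property. Write $x=(u,v)$ and, for the lift, $T_m(u,v)=(u',v')$. The block $\partial u'/\partial u$ is everywhere invertible, so that we can write
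\[
(u,\,v',\,\alpha(u,v))=\sC(u',v,m),
\]
and the $3\times3$ matrix $G_{ij}=\sup\|\partial_j\sC_i\|$ has spectral radius smaller than one.
\item For all $l\neq0$ and $l'$,
\[
\lim_{n\to\infty}\ \sup_{m_1,\dots,m_n\in J}\Big|\int e_{l'}\circ T_{m_n}\circ\dots\circ T_{m_1}\cdot e_l\,dx\Big|=0 .
\]
\end{enumerate}

\begin{remark}\label{rem:A1}
By the Perron--Frobenius theorem we can, and do, rescale the norms of $E^u$ and $E^s$ so that all the row sums of $G$ are smaller than some $\beta<1$. Then a tangent vector and its image under $DF_N$ satisfy, in the supremum norm over the units,
\[
\max\{|\delta u|,|\delta v'|,|\delta M|\}\leq\beta\max\{|\delta u'|,|\delta v|,|\delta M|\}.
\]
This is the cone condition for $F_N$, uniformly in $N$. If the maps $T_m$ expand by at least $\lambda$, then (A1) holds as soon as $\lambda>1+\sup|\partial_mT_m|\sup|\nabla\alpha|$. So (A1) compares the coupling with the hyperbolicity but does not make it small.

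Assumption (A2) is a weak form of the loss of memory assumed in \cite{BL}. It always holds for expanding maps \cite{OSY}. An Anosov case is checked in Section \ref{sec:example}.
\end{remark}

Let $\cK$ be the weak closure of the set of measures $\cL_{m_n}\cdots\cL_{m_1}1$, with $n\geq0$ and $m_t\in J$, where $1$ stands for Lebesgue measure. It is invariant under $\tL$ and, by (A2), it attracts every absolutely continuous state. The fixed points of $\tL$ in $\cK$ are the states studied in \cite{BL}: those for which $h$ is the physical measure of $T_{h(\alpha)}$.

In Section \ref{sec:reg} we embed $\cK$ in a Hilbert space $\cH$ on which $\cL_m$ is trace class and depends holomorphically on $m$. Let $\cH_0\subset\cH$ be the subspace of elements with zero integral. The differential of $\tL$ at $h\in\cK$ is the trace class operator
\[
\cD_h:\cH_0\to\cH_0,\qquad \cD_h\psi=\cL_m\psi+\psi(\alpha)\,\partial_m\cL_mh,\qquad m=h(\alpha).
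\]
With $h_t=\tL^th$ we put $\cD_h^{(n)}=\cD_{h_{n-1}}\cdots\cD_{h_0}$ and $\cL_h^{(n)}=\cL_{h_{n-1}(\alpha)}\cdots\cL_{h_0(\alpha)}$.

\begin{definition}\label{def:res}
For trigonometric polynomials $\vf,g$ on $\bT^{dN}$ consider
\[
\sum_{n\geq0}z^{-n-1}\int\vf\circ F_N^n\cdot g\,dx .
\]
These functions extend meromorphically to $\bC\setminus\{0\}$ (see Section \ref{sec:repr}). Their poles are the \emph{resonances} of $F_N$, and the multiplicity of a resonance is the rank of the residue as a bilinear form in $(\vf,g)$. We denote by $\Res_N$ the resulting set with multiplicities. We denote by $\Res_{N,k}$ the one obtained when $g$ is required to be symmetric in the last $N-k$ units.
\end{definition}

All resonances lie in the closed unit disk. The set $\Res_{N,0}$ describes symmetric observables, and $\Res_{N,k}$ describes observables that single out $k$ units. Our first result needs no information on the global dynamics of $\tL$.

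\begin{theorem}[Trace formula]\label{thm:trace}
Assume (A1) and (A2), and fix $n\geq1$, $k\geq0$. Suppose that $1$ is not an eigenvalue of $\cD_h^{(n)}$ for any $h\in\cK$ with $\tL^nh=h$. Then there are finitely many such $h$, and
\[
\lim_{N\to\infty}\ \sum_{z\in\Res_{N,k}}z^n=\sum_{h\in\cK\,:\,\tL^nh=h}\frac{\big(\tr\cL_h^{(n)}\big)^k}{\big|\det\big(\Id-\cD_h^{(n)}\big)\big|}\,.
\]
\end{theorem}
The proof is given in Section \ref{sec:trace}. For $k=0$ the right hand side has the form of the Atiyah--Bott flat trace of the infinite dimensional map $\tL$.

To locate the individual resonances we need one more assumption. Let $\cR$ be the chain recurrent set of $\tL:\cK\to\cK$, that is, the set of points lying on periodic $\delta$-pseudo-orbits for all $\delta>0$.

\begin{enumerate}[({A}1)]\setcounter{enumi}{2}
\item $\cR$ consists of finitely many periodic orbits. If $h\in\cR$ has period $p$, then $\cD_h^{(p)}$ has no eigenvalue on the unit circle.
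\end{enumerate}

Take an orbit in $\cR$, of minimal period $p$, and a point $h$ on it. Let $z_1,z_2,\dots$ be the nonzero eigenvalues of $\cD_h^{(p)}$, and let $\omega_0=1,\omega_1,\dots$ be those of $\cL_h^{(p)}$, all repeated according to algebraic multiplicity. We call $h$ \emph{stable} if all $|z_j|<1$; for fixed points this is the criterion for physical measures of \cite{BL}. Put
\[
\hat z_j=\begin{cases}z_j&\text{if }|z_j|<1,\\ 1/z_j&\text{if }|z_j|>1,\end{cases}
\qquad\qquad \Delta=\prod_{|z_j|>1}|z_j|^{-1}.
\]
Consider all the $p$-th roots of the numbers
\begin{equation}\label{eq:Sigma}
\Delta\cdot\prod_j\hat z_j^{\,n_j}\cdot\omega_{i_1}\cdots\omega_{i_k},\qquad n_j\geq0,\quad \sum_jn_j<\infty,\quad i_1,\dots,i_k\geq0 .
\end{equation}
Let $\Sigma_k$ be their union, with multiplicities, over the orbits in $\cR$. Let $\Sigma=\bigcup_k\Sigma_k$; as a set, it is discrete in $\bC\setminus\{0\}$.

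\begin{theorem}[Resonances]\label{thm:res}
Assume (A1)--(A3).
\begin{enumerate}[(a)]
\item For each $k$, $\Res_{N,k}$ converges to $\Sigma_k$ with multiplicities: if the closure of a disk does not contain $0$ and its boundary does not meet $\Sigma_k$, then for large $N$ it contains as many elements of $\Res_{N,k}$ as of $\Sigma_k$.
\item For each $r>0$ there is $k$ such that, for all $N\geq k$, every resonance of $F_N$ of modulus at least $r$ belongs to $\Res_{N,k}$.
\end{enumerate}
In particular, $\Res_N\cup\{0\}$ converges to $\Sigma\cup\{0\}$ in the Hausdorff distance.
\end{theorem}

Let $r_*<1$ be the largest modulus of the points of $\Sigma\cup\{0\}$ in the open unit disk.

\begin{theorem}[Phase transitions]\label{thm:phase}
Assume (A1)--(A3) and let $r\in(r_*,1)$. For large $N$, the number of resonances of $F_N$ of modulus at least $r$, counted with multiplicity, equals the number of stable points in $\cR$. Each stable orbit of period $p$ accounts for $p$ of them, which converge to the $p$-th roots of unity. The largest modulus of the remaining ones converges to $r_*$.

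Hence the gap between the two largest moduli of resonances converges to $1-r_*>0$ if there is exactly one stable point, and to $0$ otherwise.
\end{theorem}
Theorems \ref{thm:res} and \ref{thm:phase} are proved in Section \ref{sec:proofs}.

\begin{remark}
An unstable state contributes the resonance $\Delta^{1/p}$, which measures the escape from it. So the limiting gap may be determined by a state that is not physical. We do not treat maps of finite smoothness or vector valued mean fields. When $\tL$ is chaotic we obtain Theorem \ref{thm:trace}, but not the convergence of the individual resonances.
\end{remark}

\section{Regularity properties}\label{sec:reg}
From now on $C$ and $c$ denote positive constants whose value may change from line to line. They never depend on $N$, on the length of a product of operators, or on a point of $\cK$.

The derivative of $\sC$ is a function on the compact set $\bT^d\times J$. We can therefore fix $0<\varrho\leq\dist(I,\partial J)$ so small that $T$, $\alpha$ and $\sC$ extend holomorphically to the $4\varrho$-neighborhood of their real domains, with bounded derivatives and with $|\det\partial_1\sC_1|$ bounded below. Increasing slightly the entries of $G$, we may assume that $\|\partial_j\sC_i\|\leq G_{ij}$ there, the row sums still being smaller than $\beta$. Let
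\[
\cJ=J+i[-\varrho,\varrho].
\]

\subsection{The operators of one unit}\ \\
For $l\in\bZ^d$ let $|l|=\sum_i|l_i|$, and let $|l|_u$, $|l|_s$ be the norms of the linear form $l$ restricted to $E^u$ and $E^s$. Let $\cH$ be the space of formal Fourier series $g=\sum\hat g_le_l$ with
\[
\|g\|^2=\sum_lw(l)^2|\hat g_l|^2<\infty,\qquad w(l)=e^{\pi(1+\beta)\varrho(|l|_u-|l|_s)},
\]
and write $\int g=\hat g_0$. For $m$ near $\cJ$ and $\zeta\in\bC$, define the \emph{twisted operator} $\cM(m,\zeta)$ by the matrix
\[
\cM(m,\zeta)_{l'l}=\int e_{-l'}(T_mx)\,e^{\zeta(\alpha(x)-m)}\,e_l(x)\,dx .
\]
For real $m$, $\cM(m,0)=\cL_m$.

\begin{lemma}\label{lem:matrix}
There is $\tau>1$ such that, for $m$ in a neighborhood of $\cJ$ and all $\zeta$,
\[
\frac{w(l')}{w(l)}\,|\cM(m,\zeta)_{l'l}|\leq C\tau^{-2|l|-2|l'|}\sup_{\dist(a,I)\leq\beta\varrho}\big|e^{\zeta(a-m)}\big| .
\]
\end{lemma}
\begin{proof}
Let $s\in J$ be the point nearest to $m$. Choose $y_u\in E^u$ and $y_v\in E^s$, of norm at most $\varrho$, with $l'\cdot y_u=-\varrho|l'|_u$ and $l\cdot y_v=\varrho|l|_s$. For real $x=(u,v)$, with $T_sx=(u',v')$, let
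\[
z(x)=\big(\sC_1(u'+iy_u,v+iy_v,m),\ v+iy_v\big).
\]
The function $z(x)-x$ is periodic, so by Cauchy's theorem we may integrate over the torus parametrized by $z$, whose Jacobian is bounded. The $E^u$ component of $T_mz$ is $u'+iy_u$. By the bound on the row sums of $G$, the $E^u$ component of $z$, the $E^s$ component of $T_mz$, and $\alpha(z)$ are within $\beta\varrho$ of $u$, $v'$ and $\alpha(x)$. Hence
\[
|e_l(z)|\leq e^{2\pi\varrho(\beta|l|_u-|l|_s)},\qquad |e_{-l'}(T_mz)|\leq e^{2\pi\varrho(\beta|l'|_s-|l'|_u)} .
\]
After multiplication by $w(l)^{-1}$ and $w(l')$ respectively, the right hand sides become $e^{-\pi(1-\beta)\varrho(|l|_u+|l|_s)}$ and the same expression with $l'$.
\end{proof}

Thus $\cM(m,\zeta)$ depends holomorphically on $(m,\zeta)$, both as a trace class operator on $\cH$ and as a bounded operator from $\cH$ to the smaller space $\cH^+$ with norm
\[
\|g\|_+^2=\sum_l\tau^{2|l|}w(l)^2|\hat g_l|^2 .
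\]
Differentiating in $\zeta$ shows that $g\mapsto g(\alpha)$ is continuous on $\cH$. If the $m_t$ are real, $\cM_t=\cM(m_t,\zeta_t)$ and $x_t=T_{m_t}x_{t-1}$, then
\begin{equation}\label{eq:real}
(\cM_n\cdots\cM_1)_{l'l}=\int e_{-l'}(x_n)\,e^{\sum_{t=1}^n\zeta_t(\alpha(x_{t-1})-m_t)}\,e_l(x_0)\,dx_0 .
\end{equation}
This follows by induction, expanding in Fourier series the smooth function of $x_1$ that appears in the integrand.

\begin{lemma}\label{lem:memory}
There is $\theta<1$ such that $\|\cL_{m_n}\cdots\cL_{m_1}\psi\|\leq C\theta^n\|\psi\|$ for all $m_t\in J$ and $\psi\in\cH_0$. The set $\cK$ is compact in $\cH$ and bounded in $\cH^+$.
\end{lemma}
\begin{proof}
By \eqref{eq:real} the matrix entries of the products are bounded by $1$. So the products are uniformly bounded, by Lemma \ref{lem:bounded}. Let $P$ be the projection on finitely many Fourier modes. By Lemma \ref{lem:matrix}, if $P$ is large enough,
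\[
\|\cL_{m_n}\cdots\cL_{m_1}-\cL_{m_n}P\cL_{m_{n-1}}\cdots\cL_{m_2}P\cL_{m_1}\|\leq\tfrac14 .
\]
By (A2) the second product tends to zero on $\cH_0$, uniformly in the $m_t$. Hence all products of some fixed length contract $\cH_0$ by a factor $\frac12$. Finally, the measures $\cL_{m_n}\cdots\cL_{m_1}1$ are bounded in $\cH^+$, which embeds compactly in $\cH$.
\end{proof}

In particular, on $\cK$ the weak topology is that of $\cH$, and $\tL$ is Lipschitz from $\cK$ to $\cH^+$. On $\cH_0$ we will use the equivalent norm $\|\psi\|_*=\sup\theta^{-n}\|\cL_{m_n}\cdots\cL_{m_1}\psi\|$, where the supremum is over $n\geq0$ and $m_t\in J$. It satisfies $\|\cL_m\psi\|_*\leq\theta\|\psi\|_*$.

\subsection{An integral representation}\label{sec:repr}\ \\
Let $\kappa>0$ and $\kappa_1\geq|J|$ be parameters, to be fixed in Section \ref{sec:gauss}. Given a \emph{center} $a\in I$ and $\zeta=\eta-i\xi$, let $s$ be the point of $J$ nearest to $a+\kappa_1\eta$, and let $\mu$ be the point of $[-\varrho,\varrho]$ nearest to $\kappa\xi$. We set
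\[
m(a,\zeta)=s+i\mu\in\cJ,\qquad \bar\eta=\frac{s-a}{\kappa_1},\qquad [\zeta]=\min\{|\zeta|,|\zeta|^2\}.
\]
Note that $\eta>\bar\eta$ only if $s=\max J$, and $\eta<\bar\eta$ only if $s=\min J$. Since $\beta<1$,
\begin{equation}\label{eq:decay}
\sup_{\dist(a',I)\leq\beta\varrho}\big|e^{\zeta(a'-m(a,\zeta))}\big|\leq Ce^{-(1-\beta)\varrho|\zeta|}.
\end{equation}
Let $\Gamma_a$ be the contour $\{(m(a,\zeta),\zeta):\zeta\in\bC\}$, oriented by $(\eta,\xi)$. On it,
\begin{equation}\label{eq:Omega}
\Omega:=\frac N{2\pi}\,dm\wedge i\,d\zeta=\frac N{2\pi}(\partial_\eta s+\partial_\xi\mu)\,d\eta\wedge d\xi
\end{equation}
is a positive measure with density at most $CN$.

Let $\LN$ be the matrix, in the Fourier basis of $\bT^{dN}$, of the push forward by $F_N$.

\begin{lemma}\label{lem:repr}
The matrix $\LN$ defines a trace class operator on $\cH^{\otimes N}$ and, for each $a\in I$,
\[
\LN=\int_{\Gamma_a}\cM(m,\zeta)^{\otimes N}\,\Omega .
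\]
\end{lemma}
\begin{proof}
The integral converges in trace norm by Lemma \ref{lem:matrix} and \eqref{eq:decay}. If $\vf$ is holomorphic near $\cJ$ and $M\in I$, we claim that
\[
\vf(M)=\int_{\Gamma_a}e^{N\zeta(M-m)}\vf(m)\,\Omega .
\]
Indeed, where $m\neq M$ the integrand is the differential of $\frac i{2\pi}e^{N\zeta(M-m)}\frac{\vf(m)}{m-M}\,dm$, which decays exponentially along $\Gamma_a$. The equation $m=M$ has exactly one solution on $\Gamma_a$, and $m$ is an oriented coordinate near it. The claim follows from Stokes' theorem, removing a small disk around that point. Now take $M=M(x)$ and $\vf(m)=\prod_je_{-l'_j}(T_mx_j)$, multiply by $\prod_je_{l_j}(x_j)$, and integrate in $x$.
\end{proof}

As in \eqref{eq:real}, the entries of $\LN^n$ are the correlations of Fourier modes under $F_N^n$. Trigonometric polynomials are dense in $\cH^{\otimes N}$ and in its dual. So the functions in Definition \ref{def:res} are matrix elements of $(z-\LN)^{-1}$, and $\Res_{N,k}$ is the nonzero spectrum, with algebraic multiplicities, of $\LN$ on
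\[
\cH_{N,k}=\cH^{\otimes k}\otimes\Sym^{N-k}\cH .
\]

\section{A Gaussian bound}\label{sec:gauss}
We will center each contour at the mean field of a reference state which is carried along. For $h\in\cK$ and $\zeta\in\bC$, let $m=m(h(\alpha),\zeta)$ and
\[
\cM_{h,\zeta}=\cM(m,\zeta),\qquad h_\zeta=\cL_{\re m}h\in\cK .
\]
For $\bz=(\zeta_1,\dots,\zeta_n)$ let $h_0=h$, $h_t=(h_{t-1})_{\zeta_t}$, and
\[
\cM_{h,\bz}=\cM_{h_{n-1},\zeta_n}\cdots\cM_{h_0,\zeta_1},\qquad [\bz]=\sum_t[\zeta_t].
\]

\begin{proposition}\label{prop:gauss}
One can choose $\kappa$, $\kappa_1$ and $0<c_0\leq(1-\beta)\varrho/2$ so that, for all $h\in\cK$ and all finite sequences $\bz$,
\[
\Big|\int\cM_{h,\bz}h\Big|\leq e^{-2c_0[\bz]},\qquad \|\cM_{h,\bz}\|\leq Ce^{-2c_0[\bz]} .
\]
\end{proposition}
It is essential that there is no constant in the first inequality, since it will be raised to the power $N$. We first remove the imaginary parts.

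\begin{lemma}\label{lem:pin}
Let $\kappa$ be small enough. For $1\leq t\leq n$ let $(m_t,\zeta_t)$ be either a point of one of the contours $\Gamma_a$, or a point of $J\times\{0\}$, in which case we put $\bar\eta_t=0$. Let $s_t=\re m_t$, $x_t=T_{s_t}x_{t-1}$ and $\cM_t=\cM(m_t,\zeta_t)$. Then
\[
|(\cM_n\cdots\cM_1)_{l'l}|\leq e^{C(|l|+|l'|)}\,e^{-c\sum_t([\xi_t]+|\eta_t-\bar\eta_t|)}\int e^{\sum_t\bar\eta_t(\alpha(x_{t-1})-s_t)}dx_0 .
\]
\end{lemma}
\begin{proof}
Fix $\bs=(s_t)$, $\bz$, and a real orbit $(x_t)$ of the lifted maps. For the moment let $\bm$ be any point of the polydisk $\|\bm-\bs\|_\infty<2\varrho$. Consider the equations
\[
(u_{t-1},v_t)=(\sC_1,\sC_2)(u_t,v_{t-1},m_t),\qquad 1\leq t\leq n,
\]
where $v_0$ is the $E^s$ component of $x_0$ and $u_n$ is the $E^u$ component of $x_n$. They have the form $X=\cF(X,\bm)$, with $X=(u_0,\dots,u_{n-1},v_1,\dots,v_n)$. The map $\cF$ is a $\beta$-contraction, in the supremum norm, of the complex ball of radius $2\varrho$ around the real orbit. We obtain a complex orbit $z_t=(u_t,v_t)=T_{m_t}z_{t-1}$. It is holomorphic in $\bm$, real for real $\bm$, and $z_0-x_0$ is a periodic function of $x_0$.

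Let $A_t$ and $B_t$ be the norms of the two components of $z_t-x_t$. Then $A_n=B_0=0$ and, componentwise,
\[
\big(A_{t-1},\,B_t,\,|\alpha(z_{t-1})-\alpha(x_{t-1})|\big)\leq G\,\big(A_t,\,B_{t-1},\,|m_t-s_t|\big).
\]
Iterating, each of the three sequences on the left is bounded by the convolution of $|m_t-s_t|$ with a nonnegative kernel on $\bZ$ that depends only on $G$. Testing the recursion on constant sequences shows that these kernels have mass at most $\beta$. In particular
\begin{equation}\label{eq:conv}
|\alpha(z_{t-1})-\alpha(x_{t-1})|\leq\sum_j{\mathsf k}_j\,|m_{t+j}-s_{t+j}|,\qquad {\mathsf k}_j\geq0,\quad\sum_j{\mathsf k}_j\leq\beta .
\end{equation}
The same argument, applied to the linearized equations, gives
\begin{equation}\label{eq:l1}
\sum_{t'}|\partial_{m_t}z_{t'}|\leq C .
\end{equation}

For real $\bm$, the map $x_0\mapsto z_0$ has degree one on the torus. So \eqref{eq:real} gives
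\begin{equation}\label{eq:pinned}
(\cM_n\cdots\cM_1)_{l'l}=\int e_{-l'}(z_n)\,e_l(z_0)\,e^{\sum_t\zeta_t(\alpha(z_{t-1})-m_t)}\det D_{x_0}z_0\;dx_0 .
\end{equation}
By analytic continuation this holds also for the given $m_t=s_t+i\mu_t$.

To estimate the Jacobian, note that $\det D_{x_0}z_0=\cQ(\bm)/\cQ(\bs)$, where $\cQ$ is the determinant of $\partial u_0/\partial u_n$ at fixed $v_0$. By Cramer's rule for the linearized equations,
\[
\cQ(\bm)=\pm\frac{\prod_t\det\partial_1\sC_1(u_t,v_{t-1},m_t)}{\det(\Id-\partial_X\cF)} .
\]
The blocks of $(\Id-\partial_X\cF)^{-1}$ are uniformly bounded. By \eqref{eq:l1}, the total derivative of $\partial_X\cF$ with respect to $m_t$ has blocks whose norms have a bounded sum. Hence $|\partial_{m_t}\log\cQ|\leq C$. Since $|\bar\eta_t|\leq1$, the function
\[
\Theta(\bm)=\log\frac{\cQ(\bm)}{\cQ(\bs)}+\sum_t\bar\eta_t(\alpha(z_{t-1})-s_t)
\]
satisfies $\|\nabla\Theta\|_\infty\leq C$ on the polydisk. By Cauchy's estimate, for $\|\bm-\bs\|_\infty\leq\varrho$ its Hessian is bounded as an operator on $\ell^\infty$. Being symmetric, it is then bounded on $\ell^1$, and so on $\ell^2$. As $\nabla\Theta(\bs)$ is real, we conclude that at $m_t=s_t+i\mu_t$
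\begin{equation}\label{eq:Theta}
\re\Theta(\bm)\leq\Theta(\bs)+C\sum_t\mu_t^2\leq\Theta(\bs)+C\kappa\sum_t|\xi_t\mu_t| ,
\end{equation}
with $C$ independent of $\kappa$ and $\kappa_1$.

The part of the exponent in \eqref{eq:pinned} not included in $\Theta$ has real part
\[
\sum_t(\eta_t-\bar\eta_t)(\re\alpha(z_{t-1})-s_t)+\sum_t\xi_t(\im\alpha(z_{t-1})-\mu_t).
\]
By \eqref{eq:conv}, $\alpha(z_{t-1})$ is within $\beta\varrho$ of $I$. So the first sum is at most $-(1-\beta)\varrho\sum_t|\eta_t-\bar\eta_t|$. Next, $|\mu_t|$ is a nondecreasing function of $|\xi_t|$, so the rearrangement inequality gives $\sum_t|\xi_t\mu_{t+j}|\leq\sum_t|\xi_t\mu_t|$ for each $j$. By \eqref{eq:conv} the second sum is therefore at most $-(1-\beta)\sum_t|\xi_t\mu_t|$. We choose $\kappa$ so that $C\kappa\leq(1-\beta)/2$ in \eqref{eq:Theta}. The lemma follows, since $|\xi\mu|\geq c[\xi]$ and $|e_l(z_t)|\leq e^{C|l|}$.
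\end{proof}

\begin{lemma}\label{lem:hoeff}
There are $\ve_1,C_1>0$ with the following property. Let $s_t\in J$, $|\bar\eta_t|\leq\ve_1$, $g,h_0\in\cK$, $h_t=\cL_{s_t}h_{t-1}$ and $x_t=T_{s_t}x_{t-1}$. Then
\[
\int e^{\sum_t\bar\eta_t(\alpha(x_{t-1})-h_{t-1}(\alpha))}\,g(dx_0)\leq\exp\Big(C_1\sum_t\bar\eta_t^2+C_1\|g-h_0\|^2\Big).
\]
\end{lemma}
\begin{proof}
Let $g_0=g$ and $g_t=\cL_{s_t}\big(e^{\bar\eta_t(\alpha-h_{t-1}(\alpha))}g_{t-1}\big)$. Write $g_t=c_t(h_t+\psi_t)$ with $c_t>0$ and $\psi_t\in\cH_0$. The integral to be estimated is $c_n$. Expand the operator in $\bar\eta_t$ and note that $(\alpha-h_{t-1}(\alpha))h_{t-1}$ has zero integral. As long as $\|\psi_{t-1}\|_*$ does not exceed $1$ plus the diameter of $\cK$ in this norm, we get
\[
\frac{c_t}{c_{t-1}}=1+\cO\big(\bar\eta_t^2+|\bar\eta_t|\,\|\psi_{t-1}\|_*\big),\qquad \|\psi_t\|_*\leq\theta\|\psi_{t-1}\|_*+C|\bar\eta_t| .
\]
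If $\ve_1$ is small, the second inequality propagates the bound on $\|\psi_t\|_*$. It also gives $\sum_t\|\psi_t\|_*^2\leq C\|\psi_0\|^2+C\sum_t\bar\eta_t^2$, and the lemma follows from the first one.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:gauss}]
Take $\kappa$ as in Lemma \ref{lem:pin} and $\kappa_1\geq\max\{|J|,|J|/\ve_1,C_1+1\}$. Along the product $\cM_{h,\bz}$ we have $s_t=h_{t-1}(\alpha)+\kappa_1\bar\eta_t$. So, by Lemma \ref{lem:hoeff},
\begin{equation}\label{eq:tilt}
\int e^{\sum_t\bar\eta_t(\alpha(x_{t-1})-s_t)}g(dx_0)\leq e^{-\sum_t\bar\eta_t^2+C_1\|g-h\|^2},\qquad g\in\cK .
\end{equation}
Moreover, $[\zeta]\leq C([\xi]+\bar\eta^2+|\eta-\bar\eta|)$.

Suppose that $h=\cL_{m_0}\cdots\cL_{m_{-p}}1$. We apply Lemma \ref{lem:pin}, with $l=l'=0$, to the product $\cM_{h,\bz}\cL_{m_0}\cdots\cL_{m_{-p}}$, and then \eqref{eq:tilt} with $g=h$. This gives the first inequality, for $c_0$ small. It extends to all $h\in\cK$ by continuity.

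Next, Lemma \ref{lem:pin} and \eqref{eq:tilt} with $g=1$ bound the entries of $e^{2c_0[\bz]}\cM_{h,\bz}$ by $Ce^{C(|l|+|l'|)}$. Products of consecutive factors of $\cM_{h,\bz}$ have the same form. By Lemma \ref{lem:matrix} and \eqref{eq:decay}, Lemma \ref{lem:bounded} applies to the factors $e^{2c_0[\zeta_t]}\cM_{h_{t-1},\zeta_t}$, and yields the second inequality.
\end{proof}

\section{The trace formula}\label{sec:trace}
Fix $n$. By Lemma \ref{lem:memory}, for $\bs\in J^n$ there is a unique $h_0^\bs\in\cK$ fixed by $\cL_{s_n}\cdots\cL_{s_1}$, and it depends analytically on $\bs$. Put
\[
h_t^\bs=\cL_{s_t}h^\bs_{t-1},\qquad H(\bs)=\big(h^\bs_{t-1}(\alpha)\big)_{t=1}^n\in I^n .
\]
The map $\bs\mapsto h_0^\bs$ is a bijection between the fixed points of $H$ and those of $\tL^n$ in $\cK$.

\begin{lemma}\label{lem:det}
If $H(\bs)=\bs$ and $h=h_0^\bs$, then
\[
\det\big(\Id-\cD_h^{(n)}\big)=\det\big(\Id-\cL_h^{(n)}|_{\cH_0}\big)\cdot\det\big(\Id-DH(\bs)\big),
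\]
and the first factor on the right is positive.
\end{lemma}
\begin{proof}
With indices modulo $n$, define operators between $\cH_0^n$ and $\bC^n$ by
\[
({\mathbf Q}\psi)_t=\cL_{s_t}\psi_{t-1},\qquad ({\mathbf a}\psi)_t=\psi_{t-1}(\alpha),\qquad ({\mathbf b}y)_t=y_t\,\partial_m\cL_{s_t}h^\bs_{t-1}.
\]
Then $DH={\mathbf a}(\Id-{\mathbf Q})^{-1}{\mathbf b}$, whence $\det(\Id-{\mathbf Q}-{\mathbf b}{\mathbf a})=\det(\Id-{\mathbf Q})\det(\Id-DH)$. The operators ${\mathbf Q}+{\mathbf b}{\mathbf a}$ and ${\mathbf Q}$ are cyclic, so their Fredholm determinants are those of $\cD_h^{(n)}$ and $\cL_h^{(n)}|_{\cH_0}$. The latter operator is real and has spectral radius smaller than one, which gives the positivity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:trace}]
By Lemma \ref{lem:det} the fixed points of $H$ are nondegenerate, hence finitely many. Write $\cM=\cM(m_n,\zeta_n)\cdots\cM(m_1,\zeta_1)$ and $P_N(\cM)=\tr\Sym^N\cM$, so that
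\begin{equation}\label{eq:gen}
\sum_{N\geq0}P_N(\cM)z^N=\frac1{\det(\Id-z\cM)}=\exp\sum_{j\geq1}\frac{z^j}j\tr\cM^j .
\end{equation}
By Lidskii's theorem and Lemma \ref{lem:repr},
\begin{equation}\label{eq:trint}
\sum_{z\in\Res_{N,k}}z^n=\int_{\Gamma_a^n}(\tr\cM)^k\,P_{N-k}(\cM)\ \Omega_1\wedge\dots\wedge\Omega_n .
\end{equation}

Parametrize $\Gamma_a^n$ by $(y_t,\xi_t)$, where $y_t=a+\kappa_1\eta_t$. Then $s_t$ is the point of $J$ nearest to $y_t$. Keeping $\bm$ and $\bx$ unchanged, we move $\eta_t$ linearly from $(y_t-a)/\kappa_1$ to $(y_t-H_t(\bs))/\kappa_1$. During this Lipschitz homotopy each $(m_t,\zeta_t)$ stays on a contour with center in $I$, so the integrand decays exponentially, by \eqref{eq:decay}. It is a holomorphic form of top degree, hence closed, and the integral does not change.

On the new contour $\cM=\cM_{h,\bz}$ with $h=h_0^\bs$, and the reference state returns to $h$ after $n$ steps. Applying Proposition \ref{prop:gauss} to repetitions of $\bz$, we see that $e^{2c_0[\bz]}\cM$ has spectral radius at most $1$. Its trace norm is bounded, so the traces of its powers are bounded, and \eqref{eq:gen} gives
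\[
|(\tr\cM)^kP_{N-k}(\cM)|\leq C_kN^Ce^{-2c_0N[\bz]} .
\]
Up to an exponentially small error, we can thus restrict the integral to small neighborhoods of the points where $\bz=0$. These are given by $\bx=0$ and $\by=\bs_*$, where $\bs_*$ is a fixed point of $H$.

Fix such a point and let $h=h_0^{\bs_*}$. Near $(\bs_*,0)$ the operator $\cM$ has a simple leading eigenvalue $e^{p(\bm,\bz)}$, with $p$ holomorphic. By \eqref{eq:gen},
\[
P_N(\cM)=e^{Np}\big(Z(\bm,\bz)+o(1)\big),\qquad Z(\bs_*,0)=\det\big(\Id-\cL_h^{(n)}|_{\cH_0}\big)^{-1},
\]
uniformly, with $Z$ continuous. We have $p(\bm,0)=0$ and, by first order perturbation theory, $\partial_\bz p(\bs,0)=H(\bs)-\bs$. For real $\bz$, \eqref{eq:real} shows that $p(\bs_*,\bz)$ is a limit of logarithmic moment generating functions, hence convex. So, measuring $\bm$ and $\by$ from $\bs_*$, the Taylor expansion of $p$ starts with
\[
p_2=-\bz\cdot\sE\bm+\tfrac12\,\bz\cdot\sS\bz,\qquad \sE=\Id-DH(\bs_*),
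\]
where $\sS$ is real, symmetric and nonnegative. The tangent plane to the contour is
\[
\bm=\by+i\kappa\bx,\qquad \bz={\boldsymbol\eta}-i\bx,\qquad {\boldsymbol\eta}=\kappa_1^{-1}\sE\by .
\]
On the contour, $\re p\leq-2c_0|\bz|^2\leq-c(|\by|^2+|\bx|^2)$, because $\sE$ is invertible. Rescaling by $\sqrt N$ and using dominated convergence, the contribution of $\bs_*$ to \eqref{eq:trint} converges to
\[
\big(\tr\cL_h^{(n)}\big)^k\,Z(\bs_*,0)\,\cI,\qquad \cI=\int e^{p_2}\bigwedge_t\frac{dm_t\wedge i\,d\zeta_t}{2\pi},
\]
where the integral is over the tangent plane.

In the variables $(\bm,i\bz)$, the Hessian of $-p_2$ has determinant $(\det\sE)^2$. The formula for Gaussian integrals then gives $\cI=\pm1/\det\sE$. To find the sign, note that
\[
\re p_2=-{\boldsymbol\eta}\cdot(\kappa_1-\sS/2){\boldsymbol\eta}-\bx\cdot(\kappa\sE+\sS/2)\bx
\]
is negative definite. It remains so if we first add to $\sS$ a small positive multiple of the identity, and then decrease $\kappa$ to $0$. By continuity, $\cI$ does not change along this deformation. When $\kappa=0$, the integral in $\bx$ is the density at $\sE\by$ of a centered Gaussian with covariance $\sS$, which is positive. Hence $\cI=1/|\det\sE|$, and Lemma \ref{lem:det} concludes the proof.
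\end{proof}

\section{Counting the resonances}\label{sec:count}
Convergence of the traces implies convergence of the eigenvalues only if their number is under control. In this section we assume (A3) and obtain such a control, uniformly in $N$.

\subsection{Adapted norms and a Lyapunov function}\ \\
The following construction is a version of the extremal norms of \cite{RS}.

\begin{lemma}\label{lem:gauge}
There are norms $\|\cdot\|_h$ on $\cH$, $h\in\cK$, such that
\begin{enumerate}[(i)]
\item $|\int g|\leq\|g\|_h$ and $C^{-1}\|g\|\leq\|g\|_h\leq C\|g\|$;
\item $\|\cM_{h,\zeta}g\|_{h_\zeta}\leq e^{-c_0[\zeta]}\|g\|_h$;
\item $\|bh+\psi\|_h\leq e^{C\|\psi\|^2}$ for all $\psi\in\cH_0$ and $b\in\bC$ with $|b|\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a small $\ve>0$ let
\[
\|g\|_h=\sup_{\bz}\ e^{c_0[\bz]}\max\Big\{\Big|\int\cM_{h,\bz}g\Big|,\ \ve\|\cM_{h,\bz}g\|\Big\},
\]
the supremum being over all finite sequences, including the empty one. Property (i) follows from Proposition \ref{prop:gauss}, and (ii) from the definition.

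For (iii), if $\ve$ is small then the second term contributes at most $\frac12(1+\|\psi\|)\leq e^{\|\psi\|^2}$. Let $S=[\bz]^{1/2}$. We claim that
\[
\Big|\int\cM_{h,\bz}\psi\Big|\leq CSe^{-2c_0S^2}\|\psi\| .
\]
For $S\geq1$ this is Proposition \ref{prop:gauss}. For $S\leq1$, call $\cM_t$ the factors of $\cM_{h,\bz}$ and write
\[
\cM_{h,\bz}-\cL_{s_n}\cdots\cL_{s_1}=\sum_t\cM_n\cdots\cM_{t+1}(\cM_t-\cL_{s_t})\cL_{s_{t-1}}\cdots\cL_{s_1}.
\]
Applied to $\psi$, the sum has norm at most $C\sum_t|\zeta_t|\theta^t\|\psi\|\leq CS\|\psi\|$, while $\cL_{s_n}\cdots\cL_{s_1}\psi$ has zero integral. This proves the claim. The first term thus contributes at most $e^{-c_0S^2}(1+CS\|\psi\|)\leq e^{C^2\|\psi\|^2/4c_0}$.
\end{proof}

Let $\dR(h)$ be the distance in $\cH$ from $h$ to $\cR$. The next function is built like the subactions of Ma\~n\'e \cite{M96}.

\begin{lemma}\label{lem:lyap}
There are a bounded function $V:\cK\to[0,\infty)$ and $B>0$ such that, for all $h,h'\in\cK$,
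\[
V(h')\leq V(h)-\dR(h)^2+B\|h'-\tL h\|^2 .
\]
\end{lemma}
\begin{proof}
For a sequence $h_0,\dots,h_n\in\cK$ let $\ve_t=\|h_{t+1}-\tL h_t\|$. It suffices to find $B$ such that, for every such sequence,
\begin{equation}\label{eq:shadow}
\sum_{t\leq n}\dR(h_t)^2\leq B+B\sum_{t<n}\ve_t^2 .
\end{equation}
Indeed, we can then define $V(h)$ as the supremum of $\sum_{t<n}(\dR(h_t)^2-B\ve_t^2)$ over all $n\geq0$ and all sequences starting at $h$.

Suppose first that all $\dR(h_t)$ and $\ve_t$ are smaller than a small $\ve$. Then the sequence follows one periodic orbit $h_t^*$ in $\cR$, and $\psi_t=h_t-h_t^*$ satisfies
\[
\psi_{t+1}=\cD_{h_t^*}\psi_t+\cO(\ve_t+\ve\|\psi_t\|).
\]
By hyperbolicity, we can solve forward for the stable component and backward for the unstable one. This gives
\[
\sum\|\psi_t\|^2\leq C\Big(\|\psi_0\|^2+\|\psi_n\|^2+\sum\ve_t^2+\ve^2\sum\|\psi_t\|^2\Big).
\]
We fix $\ve$ so that the last term can be absorbed, and obtain \eqref{eq:shadow} in this case.

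By compactness and the definition of $\cR$, there is $\delta\in(0,\ve)$ such that no point with $\dR\geq\ve$ lies on a periodic $2\delta$-pseudo-orbit. If all $\ve_t<\delta$, the terms with $\dR(h_t)\geq\ve$ are therefore $\delta$-separated, so their number is bounded. Cutting the sequence at these terms gives \eqref{eq:shadow} again. Finally, cut an arbitrary sequence at the times when $\ve_t\geq\delta$. Each cut adds a constant to the right hand side, and this constant is at most $C\ve_t^2/\delta^2$.
\end{proof}

\subsection{Uniform compactness}\ \\
For $h\in\cR$ let $e_0^h=h$, and $e_l^h=e_l$ if $l\neq0$. We say that a continuous linear functional $\Phi$ on $\cH^{\otimes N}$ \emph{vanishes to order $E$} if
\begin{equation}\label{eq:vanish}
\Phi(e^h_{l_1}\otimes\dots\otimes e^h_{l_N})=0\qquad\text{whenever }h\in\cR\text{ and }\sum_j|l_j|\leq E .
\end{equation}

\begin{proposition}\label{prop:key}
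There are $C_*,c_*>0$ and, for each $N$, a norm $\|\cdot\|_N$ on the dual of $\cH^{\otimes N}$, such that $\|\Phi\LN\|_N\leq C_*\|\Phi\|_N$ for all $\Phi$, and
\[
\|\Phi\LN\|_N\leq C_*e^{-c_*E}\|\Phi\|_N\qquad\text{if $\Phi$ vanishes to order $E$.}
\]
\end{proposition}
\begin{proof}
A \emph{configuration} is a tuple $\sigma=(h,g_1,\dots,g_N)$ with $h\in\cK$ and $\|g_j\|_h\leq1$. Put $\psi_j=g_j-(\int g_j)h$ and
\[
U(\sigma)=NV(h)+\sum_j\|\psi_j\|_*^2,\qquad \delta(\sigma)=N\dR(h)^2+\sum_j\|\psi_j\|_*^2 .
\]
For a small $\gamma>0$, independent of $N$, we define
\[
\|\Phi\|_N=\sup_\sigma\ e^{-\gamma U(\sigma)}\,|\Phi(g_1\otimes\dots\otimes g_N)| .
\]
This is a norm, by Lemma \ref{lem:gauge}(i). From now on $\|\Phi\|_N=1$.

Fix $\sigma$ and let $a=h(\alpha)$. For $\zeta\in\bC$ let $g'_j=e^{c_0[\zeta]}\cM_{h,\zeta}g_j$. By Lemma \ref{lem:gauge}(ii), $\sigma_\zeta=(h_\zeta,g'_1,\dots,g'_N)$ is again a configuration. Lemma \ref{lem:repr}, with center $a$, gives
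\begin{equation}\label{eq:step}
\Phi\LN(\otimes_jg_j)=\int_{\Gamma_a}e^{-c_0N[\zeta]}\,\Phi(\otimes_jg'_j)\,\Omega .
\end{equation}
We also have
\begin{equation}\label{eq:close}
\|g'_j-\cL_ag_j\|_++\|h_\zeta-\tL h\|_+\leq C[\zeta]^{1/2}.
\end{equation}
For $|\zeta|\leq1$ this follows from the analyticity of $\cM$. For $|\zeta|\geq1$ the left hand side is bounded, by Lemma \ref{lem:matrix} and \eqref{eq:decay}.

It follows that the vectors $\psi'_j$ of $\sigma_\zeta$ satisfy $\|\psi'_j\|_*\leq\theta\|\psi_j\|_*+C[\zeta]^{1/2}$, and so $\|\psi'_j\|_*^2\leq\theta\|\psi_j\|_*^2+C[\zeta]$. Together with Lemma \ref{lem:lyap}, this yields
\[
U(\sigma_\zeta)\leq U(\sigma)-(1-\theta)\delta(\sigma)+C_2N[\zeta],
\]
with $C_2$ independent of $\gamma$. We fix $\gamma=c_0/(2C_2)$. The integrand of \eqref{eq:step} then obeys
\begin{equation}\label{eq:drift}
e^{-\gamma U(\sigma)}e^{-c_0N[\zeta]}|\Phi(\otimes_jg'_j)|\leq e^{-c\,\delta(\sigma)-c_0N[\zeta]/2}.
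\end{equation}
By \eqref{eq:Omega}, $\int e^{-c_0N[\zeta]/4}\,\Omega\leq C$. This proves the first statement. It also shows that, for every $R\geq0$, the points where $\delta(\sigma)\geq R$ or $N[\zeta]\geq R$ contribute at most $Ce^{-cR}e^{\gamma U(\sigma)}$ to \eqref{eq:step}.

Now assume that $\delta(\sigma)\leq R$ and $N[\zeta]\leq R$, and that $\Phi$ vanishes to order $E$. Let $h_*\in\cR$ be the image under $\tL$ of a point of $\cR$ nearest to $h$. Then $\|\tL h-h_*\|_+\leq C\dR(h)$, so Lemma \ref{lem:lyap} gives
\begin{equation}\label{eq:Vstar}
NV(h_*)\leq U(\sigma)+CR .
\end{equation}
Write $g'_j=b_jh_*+\phi_j$, with $\phi_j\in\cH_0$ and $|b_j|=|\int g'_j|\leq1$. By \eqref{eq:close}, $\sum_j\|\phi_j\|_+^2\leq CR$. For complex $|t|\leq\tau$ let
\[
\phi_j(t)=\sum_{l\neq0}t^{|l|}\hat\phi_{j,l}\,e_l,\qquad \Psi(t)=\Phi\big(\otimes_j(b_jh_*+\phi_j(t))\big).
\]
Note that $\|\phi_j(t)\|\leq\|\phi_j\|_+$. By Lemma \ref{lem:gauge}(iii), the vectors $e^{-C\|\phi_j\|_+^2}(b_jh_*+\phi_j(t))$ form a configuration with reference state $h_*$, on which $U\leq NV(h_*)+CR$. By \eqref{eq:Vstar} it follows that
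\[
|\Psi(t)|\leq e^{\gamma U(\sigma)+C_3R},\qquad |t|\leq\tau .
\]
The function $\Psi$ is holomorphic in $|t|<\tau$ and, by \eqref{eq:vanish}, its Taylor coefficients of order at most $E$ are zero. The Schwarz lemma gives
\[
|\Phi(\otimes_jg'_j)|=|\Psi(1)|\leq\tau^{-E}e^{\gamma U(\sigma)+C_3R}.
\]
Integrating as before, we get $\|\Phi\LN\|_N\leq Ce^{-cR}+C\tau^{-E}e^{C_3R}$. We conclude by choosing $R=E\log\tau/(2C_3)$.
\end{proof}

\begin{proposition}\label{prop:sum}
For each $k$ there is $C_k$ such that $\sum_{z\in\Res_{N,k}}|z|\leq C_k$ for all $N\geq k$.
\end{proposition}
\begin{proof}
Let $E\geq1$ be an integer and $\ve=C_*e^{-c_*E}$. Let $X$ be the space spanned by the generalized eigenfunctionals of $\LN$ that have eigenvalue of modulus at least $8\ve$ and are symmetric in the last $N-k$ factors. Its dimension is the number of elements of $\Res_{N,k}$ of modulus at least $8\ve$.

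On $X$, the conditions \eqref{eq:vanish} depend only on $h$, on $l_1,\dots,l_k$, and on the unordered collection of the remaining nonzero $l_j$. For every $q\in(0,1)$ their number is therefore at most
\[
q^{-E}\cdot\#\cR\cdot\Big(\sum_lq^{|l|}\Big)^k\prod_{l\neq0}\frac1{1-q^{|l|}} ,
\]
a finite quantity that does not depend on $N$. Take $q=e^{-c_*/2}$. By Proposition \ref{prop:key} and Lemma \ref{lem:count}, $\dim X\leq C_kEe^{c_*E/2}$. Summing over $E$ proves the statement.
\end{proof}

\subsection{Convergence of the spectrum}\label{sec:proofs}
\begin{proof}[\bf Proof of Theorem \ref{thm:res}]
By (A3), Theorem \ref{thm:trace} applies for every $n$. Consider an orbit in $\cR$ of minimal period $p$. The numbers $\hat z_i$ lie in the unit disk, are summable, and form a set invariant under conjugation. Hence
\[
\frac1{|\det(\Id-\cD_h^{(jp)})|}=\Delta^j\prod_i\frac1{1-\hat z_i^{\,j}},\qquad \tr\cL_h^{(jp)}=\sum_i\omega_i^j .
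\]
So the orbit contributes to the trace formula only when $n=jp$, and its contribution is then $p\sum\Lambda^j$, where $\Lambda$ runs over the numbers \eqref{eq:Sigma}.

Let
\[
d_N(y)=\prod_{z\in\Res_{N,k}}(1-yz)=\exp\Big(-\sum_{n\geq1}\frac{y^n}n\sum_{z\in\Res_{N,k}}z^n\Big),
\]
where the second equality holds for $|y|<1$. By the above, each Taylor coefficient of $d_N$ converges to the corresponding one of the entire function $d(y)=\prod(1-y^p\Lambda)$, the product being over all the orbits and all their $\Lambda$. By Proposition \ref{prop:sum}, $|d_N(y)|\leq e^{C_k|y|}$. Thus $d_N\to d$ locally uniformly in $\bC$, and (a) follows from Hurwitz's theorem.

For (b), choose $k$ with $C_*e^{-c_*k}<r$. Let $\Phi\neq0$ satisfy $\Phi\LN=z\Phi$ with $|z|\geq r$, and suppose that $z\notin\Res_{N,k}$. Then $\Phi$ is zero on $\cH_{N,k}$, and so is its composition with any permutation of the factors, since $\LN$ commutes with permutations. A tensor in \eqref{eq:vanish} with $E=k$ has at most $k$ factors different from $h$, so it is a permutation of an element of $\cH_{N,k}$. Hence $\Phi$ vanishes to order $k$. Proposition \ref{prop:key} gives $|z|<r$, a contradiction.
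\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:phase}]
By Lemma \ref{lem:memory}, $|\omega_i|<1$ for $i\geq1$. So a number \eqref{eq:Sigma} has modulus one only if the orbit is stable and all the indices $n_j$ and $i_1,\dots,i_k$ are zero. Hence, for every $k$, the elements of $\Sigma_k$ of modulus at least $r$ are the $p$-th roots of unity attached to the stable orbits.

Choose $k$ with $C_*e^{-c_*k}<r$. Let $X$ be the space spanned by all the generalized eigenfunctionals of $\LN$ with eigenvalue of modulus at least $r$. Write $X=X_{\rm sym}\oplus X'$, where $X_{\rm sym}$ consists of the symmetric functionals and $X'$ of those with zero average over all permutations. Both spaces are invariant under $\LN$ and under permutations. By Theorem \ref{thm:res}(a), for large $N$ the sets $\Res_{N,0}$ and $\Res_{N,k}$ have the same number of elements of modulus at least $r$. So $X'$ contains no nonzero functional that is symmetric in the last $N-k$ factors. Averaging over the permutations of these factors, we see that every $\Phi\in X'$ is zero on $\cH_{N,k}$. As in the previous proof, $\Phi$ then vanishes to order $k$. By Proposition \ref{prop:key} the spectral radius of $\LN$ on $X'$ is smaller than $r$, that is, $X'=\{0\}$.

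The resonances of modulus at least $r$ are therefore those of $\Res_{N,0}$, with the same multiplicities. The remaining statements follow from Theorem \ref{thm:res}.
\end{proof}

\section{Example}\label{sec:example}
We exhibit coupled Anosov diffeomorphisms for which the resonances can be followed across a phase transition. Let $L\in\operatorname{SL}(2,\bZ)$ be symmetric, with an eigenvalue $\lambda>3$ and corresponding unit eigenvector $e$. Fix $l\in\bZ^2\setminus\{0\}$; note that $l\cdot e\neq0$. For $K,\ve>0$ let
\begin{equation}\label{eq:example}
T_m(x)=Lx+\ve\tanh(m)\sin(2\pi\,l\cdot Lx)\,e,\qquad \alpha(x)=-\frac{K\cos(2\pi\,l\cdot x)}{\pi\ve\,l\cdot e}.
\end{equation}
The strength of the coupling is measured by $K$, and does not vanish with $\ve$.

\begin{proposition}\label{prop:example}
Let $0<K<(\lambda-1)/2$, $K\neq1$, and let $\ve$ be small enough. Then (A1)--(A3) hold, and $F_N$ is an Anosov diffeomorphism for every $N$.
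\begin{enumerate}[(a)]
\item If $K<1$, then $\Sigma=\{1,K,K^2,\dots\}$, and the spectral gap of $F_N$ converges to $1-K$.
\item If $K>1$, then exactly two resonances of $F_N$ converge to $1$, and all the others stay away from the unit circle. Moreover, $\Sigma\supset\{K^{-1},K^{-2},\dots\}$.
\end{enumerate}
\end{proposition}
In case (a) the limiting dynamics of one unit is the linear map $L$, whose only resonance is $1$. So the resonances $K^n$, $n\geq1$, are entirely collective. In case (b) the resonances $K^{-n}$ come from a state that is not physical.

\begin{proof}
Take $E^u=\bR e$ and $E^s=e^\perp$. Then $v'=v/\lambda$, so $G$ is block triangular. Moreover $\partial u'/\partial u\geq\lambda(1-C\ve)$, $|\partial_mT_m|\leq\ve$ and $|\partial_u\alpha|\leq2K/\ve$. The spectral radius of $G$ is thus at most $(1+2K)/(\lambda(1-C\ve))$, which gives (A1). The derivative $DF_N$ is block triangular, with an expanding block and a block equal to $\lambda^{-1}\Id$. Being homotopic to a linear automorphism, $F_N$ is an Anosov diffeomorphism.

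Consider the auxiliary family $S_y(x)=Lx+y\sin(2\pi\,l\cdot Lx)e$, with $y$ small. Lemma \ref{lem:matrix} provides a space, independent of $\ve$, on which its transfer operators depend holomorphically on $y$. The map $S_0=L$ satisfies (A2) trivially. By Lemma \ref{lem:memory}, a power of its transfer operator contracts the elements with zero integral, and this persists for products with small complex $y$'s. This proves (A2).

It also shows that
\[
\Psi(y_1,y_2,\dots)=\lim_{n\to\infty}\int\cos(2\pi\,l\cdot S_{y_1}\circ\dots\circ S_{y_n}x)\,dx
\]
is bounded and holomorphic on a polydisk, with $|\partial_j\Psi|\leq C\theta^j$, where $C$ and $\theta<1$ do not depend on $\ve$. Direct computation gives $\Psi(0)=0$, $\partial_1\Psi(0)=-\pi\,l\cdot e$, and $\partial_j\Psi(0)=0$ for $j\geq2$. By the Schwarz lemma, the complete orbits of $\tL$ in $\cK$ correspond, via $m_t=h_t(\alpha)$, to the solutions of
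\begin{equation}\label{eq:cw}
m_t=K\tanh m_{t-1}+R(m_{t-1},m_{t-2},\dots),\qquad |R|\leq C\ve,\quad|\partial_jR|\leq C\ve\theta^j .
\end{equation}

The map $m\mapsto K\tanh m$ is increasing. It has one fixed point if $K<1$ and three if $K>1$, all hyperbolic. For small $\ve$, each of its periodic $2C\ve$-pseudo-orbits stays close to a single fixed point. By loss of memory, the mean field along a periodic $\delta$-pseudo-orbit of $\tL$ solves \eqref{eq:cw} up to an error that vanishes with $\delta$. Letting $\delta\to0$, every point of $\cR$ lies on a complete orbit whose mean field stays close to one of these fixed points. Near each of them \eqref{eq:cw} has exactly one solution, by the contraction principle in $\ell^\infty(\bZ)$; near the repelling one, solve for $m_{t-1}$. Being unique, this solution is constant. So $\cR$ consists of one or three fixed points.

At such a point $h$, with $m=h(\alpha)$, the operator $\cD_h$ is a rank one perturbation of $\cL_m|_{\cH_0}$, and
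\[
\det(\Id-z^{-1}\cD_h)=\Big(1-\sum_{j\geq1}\chi_jz^{-j}\Big)\det(\Id-z^{-1}\cL_m|_{\cH_0}),
\]
where $\chi_j$ is the derivative of the right hand side of \eqref{eq:cw} with respect to $m_{t-j}$. The last determinant has no zeros in $|z|>\theta$, and the sum equals $K/(z\cosh^2m)+\cO(\ve)$ for $|z|\geq\sqrt\theta$. So the fixed points with $m\neq0$ are stable.

The remaining fixed point is Lebesgue measure, with $m=0$. There $\cL_0|_{\cH_0}$ has no nonzero eigenvalue and the sum is exactly $K/z$. Hence $K$ is the only nonzero eigenvalue of $\cD_h$. This proves (A3), and (a) and (b) follow from Theorems \ref{thm:res} and \ref{thm:phase}.
\end{proof}

\appendix
\section{Two facts on compact operators}\label{app}
The first lemma turns bounds on matrix entries into bounds on norms.

\begin{lemma}\label{lem:bounded}
Let $\cA_1,\dots,\cA_n$ be operators on $\cH$ whose entries in the orthonormal basis $e_l/w(l)$ are bounded by $C_0\tau^{-|l|-|l'|}$. Suppose that the $(l',l)$ entry of every product $\cA_b\cdots\cA_a$, $a\leq b$, is bounded by $C_{l,l'}$. Then $\|\cA_n\cdots\cA_1\|$ is bounded by a constant that depends only on $C_0$, $\tau$ and the numbers $C_{l,l'}$.
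\end{lemma}
\begin{proof}
Let $P$ be a projection on finitely many modes, chosen in terms of $C_0$ and $\tau$ so that $\|(\Id-P)\cA_t\|\leq\frac12$ for all $t$. Insert $\Id=P+(\Id-P)$ to the left of each factor. The term with no $P$ has norm at most $2^{-n}$. Group the other terms according to the first position $a$ and the last position $b$ at which $P$ occurs. Each group has norm at most
\[
2^{-(n-b)}\,\|P\cA_b\cdots\cA_{a+1}P\|\,\|\cA_a\|\,2^{-(a-1)}\leq C\,2^{-(n-b)-a}.
\]
The sum over $a$ and $b$ is bounded.
\end{proof}

The second lemma is the volume argument of Carl and Triebel \cite{CT}.

\begin{lemma}\label{lem:count}
Let $X$ be a finite dimensional complex normed space and let $\cA:X\to X$ be linear, with $\|\cA\|\leq C_0$. Let $0<\ve\leq C_0$. Suppose that all the eigenvalues of $\cA$ have modulus at least $8\ve$, and that $\|\cA x\|\leq\ve\|x\|$ on a subspace $X_0$ of codimension at most $n$. Then $\dim X\leq n\log_2(3C_0/\ve)$.
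\end{lemma}
\begin{proof}
Let $\delta=\ve/C_0$ and let $B$ be the unit ball of $X$. The unit ball of $X/X_0$ has a $\delta$-net of at most $(3/\delta)^{2n}$ points, which are images of points $x_i\in B$. Each $x\in B$ can be written as $x_i+x_0+x'$, with $\|x'\|\leq\delta$, $x_0\in X_0$ and $\|x_0\|\leq3$. So $\cA B$ is covered by the balls $\cA x_i+4\ve B$. Comparing volumes,
\[
(8\ve)^{2\dim X}\leq|\det\cA|^2\leq(3/\delta)^{2n}(4\ve)^{2\dim X}.\qedhere
\]
\end{proof}

\end{document}
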